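\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\m}{m}
\newcommand{\drl}{\mathrm{drl}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}

\title{Generic Initial Ideals of Distractions:\\ A Proof by Induction on the Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bigatti, Conca and Robbiano proved that a strongly stable ideal can be
recovered from any of its distractions by taking the {\tt DegRevLex}-generic
initial ideal, and that the ordinary initial ideal suffices if the distraction
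is sufficiently generic. We give a short, self-contained proof of both
statements, in every characteristic. Its core is a single induction on the
degree, which uses only the definitions and linear algebra. We also show that
the one property of {\tt DegRevLex} used in the induction is necessary.
\end{abstract}

\section*{Introduction}

\begin{flushright}
\small\itshape
Perhaps it is the very simplicity of the thing\\
which puts you at fault.

\upshape E. A. Poe, ``The Purloined Letter''
\end{flushright}

A distraction is a disguise. It replaces each power $x_i^a$ by a product
$L_{i1}\cdots L_{ia}$ of linear forms, and so turns a monomial ideal $I$ of
$P=K[x_1,\dots,x_n]$ into an ideal $D_{\cL}(I)$ which may look very different.
Can we tell who is behind the mask?

For a strongly stable ideal $I$ we can, thanks to two results of Bigatti, Conca
and Robbiano. Their Main Theorem \cite[Theorem~4.2]{BCR} is the equality
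$\init_{\drl}(D_{\cL}(I))=I$ for a sufficiently generic distraction matrix
$\cL$. From it they deduce that $\gin_{\drl}(D_{\cL}(I))=I$ for every
distraction matrix \cite[Theorem~4.3]{BCR}. These are Theorems~\ref{main}
and~\ref{gin} below.

Here is the idea of our proof. We want to exhibit a power product $t\in I$ as a
leading term of $D_{\cL}(I)$. Let $x_k$ be the last indeterminate in $t$. By
induction on the degree, $t/x_k$ is the leading term of a form $g$ in the
distraction of $I:x_k$. Then $x_kg$ has leading term $t$, and it lies in
$D_{\cL}(I)$ up to an error in $(x_{k+1},\dots,x_n)$. For {\tt DegRevLex} such
an error is too small to change the leading term. A dimension count shows that
there are no other leading terms.

Let us compare this with earlier work. Distractions go back to
Hartshorne~\cite{H}. The proof in \cite{BCR} writes $I$ as a sum of
intersections of ideals $(x_1,\dots,x_m)^s$, shows that the desired equality
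passes to sums and to intersections, and treats $(x_1,\dots,x_m)^s$ by
restricting $\cL$ to a smaller ring and adding back the indeterminates one at a
time. Murai \cite[Theorem~1.6]{M} proved the analogous formula for $\gin_{\drl}$
for all maps on power products which preserve the graded Betti numbers of
strongly stable ideals and the inclusions among them; polarization is an
example. He argues by induction on the number of indeterminates, using the
Eliahou--Kervaire formula \cite{EK} and the invariance of projective dimension
under $\gin_{\drl}$. To apply his argument to distractions one must first
control their free resolutions, and its conclusion concerns generic
coordinates. A related result for shifted complexes was proved by Aramova,
Herzog and Hibi \cite{AHH}, and then by Babson, Novik and Thomas \cite{BNT}
with an induction on the number of vertices.

The proof given here stays in one ring and keeps one matrix. It needs no
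decomposition of $I$, no intersections and no resolutions. It does not even
need to know in advance that $D_{\cL}$ is injective or preserves Hilbert
functions.

Several ingredients are borrowed. The contents of Section~\ref{sec:distr}, the
plan of proving one inclusion and comparing dimensions, and the passage from
Theorem~\ref{main} to Theorem~\ref{gin} come from \cite{BCR}. The property of
{\tt DegRevLex} that we use is classical (see \cite{BS} and
\cite[Chapter~15]{E}). Splitting off the last indeterminate of a power product
is familiar from \cite{EK}, and a saturation with respect to the last
indeterminate occurs in \cite{M}. What is new, as far as we know, is the
induction in the proof of Theorem~\ref{main}.

Sections~\ref{sec:prel} and~\ref{sec:distr} contain the definitions and a few
immediate consequences, all with proofs. Section~\ref{sec:main} proves the two
theorems. It ends with an example and with a complement, not needed for the
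proofs, which shows that no other ordering can replace {\tt DegRevLex}.

\section{Preliminaries}\label{sec:prel}

Let $K$ be a field of any characteristic, and let $P=K[x_1,\dots,x_n]$ have the
standard grading. Angle brackets denote the $K$-linear span, and $H_d$ is the
component of degree $d$ of a homogeneous ideal $H$. For a power product
$t\ne1$, let $\m(t)$ be the largest $k$ such that $x_k$ divides $t$.

Term orderings are degree-compatible and satisfy $x_1>\dots>x_n$. For such an
ordering $\sigma$, the \textbf{leading term} $\init_\sigma(f)$ of $f\neq0$ is
the largest power product occurring in $f$. The \textbf{initial ideal}
$\init_\sigma(H)$ is generated by the leading terms of the non-zero elements
of $H$.

\begin{definition}
In the ordering {\tt DegRevLex}, abbreviated $\drl$, two distinct power products
of the same degree are compared at the last indeterminate where their exponents
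differ: the one with the larger exponent is the smaller.
\end{definition}

In particular, if $t$ and $t'$ are power products of the same positive degree,
then
\begin{equation}\label{revlex}
\m(t')>\m(t)\quad\Longrightarrow\quad t'<_{\drl}t .
\end{equation}

A matrix $\g=(g_{ij})\in\GL(n,K)$ acts on $P$ as the $K$-algebra automorphism
given by $x_j\mapsto\sum_i g_{ij}x_i$.

\begin{definition}
Let $K$ be infinite, and let $H$ be a homogeneous ideal. If
$\init_\sigma(\g(H))$ is constant for $\g$ in a non-empty Zariski open subset
of $\GL(n,K)$, its value there is the \textbf{generic initial ideal}
$\gin_\sigma(H)$.
\end{definition}

This is unambiguous because any two non-empty open subsets meet. A suitable
open subset always exists \cite[Theorem~15.18]{E}, but for Theorem~\ref{gin} we
shall simply exhibit one.

\begin{definition}
A monomial ideal $I$ is \textbf{strongly stable} if $x_it/x_j\in I$ whenever
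$t\in I$ is a power product, $x_j$ divides $t$, and $i\le j$. We allow $I=P$.
\end{definition}

\begin{lemma}\label{colon}
If $I$ is strongly stable, then so is the monomial ideal $I:x_k$, for every
$k$.
\end{lemma}

\begin{proof}
Let $v\in I:x_k$ be a power product divisible by $x_j$, and let $i\le j$. From
$x_kv\in I$ we get $x_k(x_iv/x_j)\in I$.
\end{proof}

\section{Distractions}\label{sec:distr}

We now recall the objects introduced in \cite[Section~2]{BCR}.

\begin{definition}\label{matrix}
A \textbf{distraction matrix} is an array $\cL=(L_{ij})$ of linear forms,
indexed by $1\le i\le n$ and $j\ge1$, such that
\begin{itemize}
\item[a)] $\langle L_{1j_1},\dots,L_{nj_n}\rangle=P_1$ for all
$j_1,\dots,j_n$;
\item[b)] each row of $\cL$ is eventually constant.
\end{itemize}
It is \textbf{sufficiently generic} if, in addition,
\begin{itemize}
\item[c)] $\langle L_{1j_1},\dots,L_{kj_k},x_{k+1},\dots,x_n\rangle=P_1$ for
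all $k=1,\dots,n$ and all $j_1,\dots,j_k$.
\end{itemize}
\end{definition}

\begin{definition}
The \textbf{distraction} $D_{\cL}\colon P\to P$ is the $K$-linear map such that
\[
D_{\cL}(x_1^{a_1}\cdots x_n^{a_n})=\prod_{i=1}^n\prod_{j=1}^{a_i}L_{ij}.
\]
\end{definition}

Thus $D_{\cL}(1)=1$ and $D_{\cL}(P_d)\subseteq P_d$. Raising one exponent adds
one factor:
\begin{equation}\label{step}
D_{\cL}(x_iv)=L_{i,a_i+1}\,D_{\cL}(v)
\qquad\text{for } v=x_1^{a_1}\cdots x_n^{a_n}.
\end{equation}
By a), this gives
$P_1\,D_{\cL}(v)=\langle D_{\cL}(x_1v),\dots,D_{\cL}(x_nv)\rangle$. Hence, for
a monomial ideal $I$, the vector space $D_{\cL}(I)=\bigoplus_d D_{\cL}(I_d)$ is
a homogeneous ideal.

The next fact is needed only to pass from initial ideals to generic initial
ideals.

\begin{proposition}[\textbf{Distractions and Generic Coordinates}]\label{open}
Let $K$ be infinite, and let $\cL$ be a distraction matrix. The matrices $\g$
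for which the distraction matrix $\g\cL=(\g(L_{ij}))$ is sufficiently generic
form a non-empty open subset of $\GL(n,K)$.
\end{proposition}

\begin{proof}
For each choice of $j_1,\dots,j_n$, consider the matrix $M$ whose columns are
the coordinates of $L_{1j_1},\dots,L_{nj_n}$. These matrices are invertible by
a), and there are finitely many of them by b). Condition c) for $\g\cL$ says
that, for every $M$ and every $k$, the upper left $k\times k$ minor of $\g M$
is non-zero. Each such minor is a non-zero polynomial in the entries of $\g$,
because it takes the value $1$ at $\g=M^{-1}$. Since $K$ is infinite, the
product of these polynomials does not vanish everywhere on $\GL(n,K)$.
\end{proof}

\section{Gin and Distractions}\label{sec:main}

\begin{theorem}[\textbf{Main Theorem}]\label{main}
If $I$ is a strongly stable ideal of $P$ and $\cL$ is a sufficiently generic
distraction matrix, then
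\[
\init_{\drl}(D_{\cL}(I))=I .
\]
\end{theorem}

\begin{proof}
Write $D$ for $D_{\cL}$ and $\init$ for $\init_{\drl}$.

\medskip
\noindent\textit{Claim.} For every power product $t\in I_d$ there is
$f_t\in D(I_d)$ with $\init(f_t)=t$.

\smallskip
\noindent\textit{Proof of the Claim.} We use induction on $d$, for all strongly
stable ideals at once. If $d=0$, take $f_1=D(1)=1$. If $d>0$, put
\[
k=\m(t),\qquad J=I:x_k,\qquad Q=(x_{k+1},\dots,x_n),
\]
where $Q=0$ if $k=n$. The ideal $J$ contains $t/x_k$ and is strongly stable by
Lemma~\ref{colon}. So there is $g\in D(J_{d-1})$ with $\init(g)=t/x_k$.

Let $v=x_1^{a_1}\cdots x_n^{a_n}$ be any power product in $J_{d-1}$. Then
$x_kv\in I$, hence $x_iv\in I$ for all $i\le k$. Since $\cL$ is sufficiently
generic, we can write $x_k=\sum_{i=1}^k c_iL_{i,a_i+1}+\ell$ with $c_i\in K$
and $\ell\in Q_1$. Multiplying by $D(v)$ and using \eqref{step}, we get
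\[
x_kD(v)=\sum_{i=1}^k c_i\,D(x_iv)+\ell\,D(v)\ \in\ D(I_d)+Q_d .
\]
As $g$ is a linear combination of the forms $D(v)$, it follows that
$x_kg=f_t+h$ with $f_t\in D(I_d)$ and $h\in Q_d$. Now $\init(x_kg)=t$, and every
power product in $h$ is smaller than $t$ by \eqref{revlex}. Therefore
$\init(f_t)=t$, which proves the Claim.

\medskip
For fixed $d$, the forms $f_t$ have distinct leading terms, so they are
linearly independent. There are $\dim_K I_d\ge\dim_K D(I_d)$ of them, so they
are a basis of $D(I_d)$. The leading term of a non-zero combination
$\sum\lambda_tf_t$ is the largest $t$ with $\lambda_t\ne0$. Thus the leading
terms of the non-zero elements of $D(I)=\bigoplus_dD(I_d)$ are exactly the
power products in $I$.
\end{proof}

\begin{theorem}[\textbf{Gin of a Distraction}]\label{gin}
Let $K$ be infinite. If $I$ is a strongly stable ideal of $P$ and $\cL$ is any
distraction matrix, then
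\[
\gin_{\drl}(D_{\cL}(I))=I .
\]
\end{theorem}

\begin{proof}
Since $\g$ acts as a $K$-algebra homomorphism, we have
$\g(D_{\cL}(I))=D_{\g\cL}(I)$. By Theorem~\ref{main}, this ideal has initial
ideal $I$ for every $\g$ in the non-empty open set of Proposition~\ref{open}.
\end{proof}

Both theorems are now proved. Let us watch the induction at work in a small
case.

\begin{example}
Let $I=(x^2,xy,y^2)\subset K[x,y,z]$, and let $D=D_{\cL}$ for the sufficiently
generic matrix
\[
\cL=\begin{pmatrix}
x&x+z&x+z&\cdots\\
x+y&x+y&x+y&\cdots\\
z&z&z&\cdots
\end{pmatrix}.
\]
The generators $x(x+z)$, $x(x+y)$, $(x+y)^2$ of $D(I)$ all have leading term
$x^2$. To reach $t=y^2$, we pass to $J=I:y=(x,y)$ and take $g=D(y)-D(x)=y$. The
induction step gives
\[
yD(y)=D(y^2)-D(xy),\qquad yD(x)=D(xy)-D(x^2)+xz .
\]
Hence $h=-xz$ and $f_t=D(x^2-2xy+y^2)=y^2+xz$. Its leading term for
{\tt DegRevLex} is $y^2$, as required. For {\tt DegLex} it would be $xz$, which
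is not in $I$.
\end{example}

A computation in \cite[Example~1.14]{BCR} had already indicated that the choice
of the ordering matters. In fact the example above can be adapted to every
ordering other than {\tt DegRevLex}.

\begin{proposition}[\textbf{Other Term Orderings}]
Let $K$ be infinite, and let $\sigma\ne\drl$ be a degree-compatible term
ordering with $x_1>_\sigma\dots>_\sigma x_n$. Then there are a strongly stable
ideal $I$ and a sufficiently generic distraction matrix $\cL$ such that neither
$\init_\sigma(D_{\cL}(I))$ nor $\gin_\sigma(D_{\cL}(I))$ equals $I$.
\end{proposition}

\begin{proof}
Choose power products $t,t'$ of the same degree with $t>_{\drl}t'$ and
$t'>_\sigma t$. After cancelling their common factor we may assume that they
are coprime, so that $\m(t')>\m(t)$. Put $d=\deg(t)$, $k=\m(t)$ and
$w=x_1^{d-1}x_{k+1}$. Then
\[
w\ \ge_\sigma\ t'\ >_\sigma\ t\ \ge_\sigma\ x_k^d ,
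\]
which forces $k\ge2$. Let $I=(x_1,\dots,x_k)^d$. Let $L_{1j}=x_1+x_{k+1}$ for
$j\ge d$, let $L_{kj}=x_1+x_k$ for all $j$, and let $L_{ij}=x_i$ in all other
cases. Each span in Definition~\ref{matrix}.c contains the $x_i$ with
$i\ne1,k$, hence $x_1$, hence $x_k$. So $\cL$ is a sufficiently generic
distraction matrix.

The space $I_d$ consists of the forms $F(x_1,\dots,x_k)$ of degree $d$, and
$D_{\cL}(F)=F(x_1,\dots,x_{k-1},x_1+x_k)+F(1,0,\dots,0)\,w$. Therefore
\[
D_{\cL}(I_d)=\{\,G+G(1,0,\dots,0,-1)\,w\mid G\in I_d\,\}.
\]
Every non-zero element of this space involves a power product which is
$\sigma$-larger than $x_k^d$: we can take $w$ if $G$ is a scalar multiple of
$x_k^d$, and a power product of $G$ otherwise. In other words, the coordinate
projection of $P_d$ onto the span of the power products $\sigma$-larger than
$x_k^d$ is injective on $\g(D_{\cL}(I_d))$ when $\g$ is the identity. This is an
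open condition on $\g$, and where it holds $x_k^d$ is not a leading term of
$\g(D_{\cL}(I))$. So $x_k^d\in I$ belongs to neither
$\init_\sigma(D_{\cL}(I))$ nor $\gin_\sigma(D_{\cL}(I))$.
\end{proof}

\end{document}
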